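\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\tod}{\xrightarrow{(d)}}
\newcommand{\topr}{\xrightarrow{(p)}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Poisson limits for the largest subpopulations
in Yule processes with frequent mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Yule process grow to size $n$, each newborn keeping the type of its
parent with probability $p$ and receiving a new type otherwise. For
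$p=p_n\to0$, Baur and Bertoin proved Poisson limit laws for the number of
types carried by more than $x$ individuals. We derive these laws from a single
inequality, valid for all $n$, $p$ and $x$, which compares this number with an
exactly Poisson variable. The proof uses a time change, a time reversal, and
the inequalities of Jensen and Markov. It also gives a rate of convergence in
total variation.
\end{abstract}

\section{Introduction}

A population starts from one ancestor, and every individual has children at
rate one. Independently of everything else, a child inherits the type of its
parent with probability $p\in(0,1)$; otherwise it is a mutant and carries a
type never seen before. The individuals of one type make up a subpopulation.
We stop when there are $n$ individuals, and write $N^{n,p}(x)$ for the number
of subpopulations with more than $x$ members.

Baur and Bertoin~\cite{BB} determined the limit laws of $N^{n,p_n}(x_n)$ in
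three regimes with $p_n\to0$. Our purpose is to give a simpler proof of their
theorems. With
\begin{equation}\label{eq:I}
\I=\I(n,p,x)=(n-1)\prod_{j=1}^{x}\frac{pj}{1+pj},
\end{equation}
we show that, for all $n\geq2$, $p\in(0,1)$ and $x\geq1$,
$$
d_{\mathrm{TV}}\bigl(N^{n,p}(x),\,\poi((1-p)\I)\bigr)\leq16\,p^{1/6}\,\I^{1/3}
$$
(Theorem~\ref{thm:main}). Thus, whenever $p_n\to0$, the limit of the number
$\I$ determines the limit law of $N^{n,p_n}(x_n)$.

What is left in each regime is to evaluate~\eqref{eq:I}. For
$p_n\sim an^{-1/\ell}$, the number of subpopulations of size $\ell+1$ is
asymptotically Poisson, and there are no larger ones
(Theorem~\ref{thm:bounded}). For $p_n\sim a/\ln n$, the largest sizes are of
order $\ln n$, with fluctuations of order one (Theorem~\ref{thm:log}). For
$1/\ln n\ll p_n\ll1$, they are equivalent to $\e^{-1}p_n^{-1}n^{p_n}$
(Theorem~\ref{thm:large}). These statements contain Theorems~1, 2 and~4
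of~\cite{BB} in full. Theorem~3 of~\cite{BB} is obtained with a corrected
centering; Remark~\ref{rem:centering} shows that the correction is necessary.
All references to statements of~\cite{BB} are to the arXiv version of March
2016. We have not compared it with the journal text, whose abstract also
announces a weak law of large numbers; such a law is part of
Corollary~\ref{cor:criterion} below.

The only earlier proof known to us is that of~\cite{BB}. There, the first
subpopulations are set aside by means of a cut-off chosen for each regime.
Maximal inequalities for two martingales allow the others to be enclosed
between two systems with deterministic birth times. Le Cam's inequality is
then applied, after three error terms have been estimated in each regime. None
of these steps is needed here. We measure time by the total time lived by the
population, so that the mutations form a Poisson process. We control this
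clock by running the population backwards from size $n$, which involves only
binomial variables. One fractional moment then bounds the error in all regimes
at once.

We owe to~\cite{BB} the quantity $\I$ (with $n$ in place of $n-1$), its
analysis by Stirling's formula, and the idea of a comparison with independent
subpopulations. The time change is a standard construction
\cite[Chapter~6]{EK}, and the time reversal is R\'enyi's representation of
exponential order statistics~\cite{Re}. Counting mutant clones through Poisson
or Cox processes is familiar from Luria--Delbr\"uck models, see
e.g.~\cite{CA}, and Poisson limits for the largest families in other growth
models are proved in~\cite{MMS} by approximating birth times. Our contribution
is the way these tools are combined through Lemmas~\ref{lem:clock}(b)
and~\ref{lem:moment}.

Section~\ref{sec:model} constructs the population and studies the clock.
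Section~\ref{sec:count} proves the Poisson approximation, and
Section~\ref{sec:limits} applies it to the three regimes. In
Section~\ref{sec:perc} we translate the results to percolation on random
recursive trees.

\medskip\noindent{\bf Notation:}
The set $\N$ starts at $1$, and $\{y\}=y-\lfloor y\rfloor$. The relations
$u_n\sim v_n$ and $u_n\ll v_n$ mean that $u_n/v_n$ tends to $1$ and to $0$,
respectively. The arrows $\tod$ and $\topr$ denote convergence in distribution
and in probability, and $d_{\mathrm{TV}}$ is the total variation distance
between laws. By $\poi(\lambda)$ we mean a Poisson variable with mean
$\lambda\geq0$.

\section{The Yule process with mutations}\label{sec:model}

\subsection{A construction from a Poisson process}\label{sec:construction}

Number the subpopulations $0,1,2,\ldots$ in order of appearance. Their sizes
form a Markov chain started from $(1)$. In state $(y_0,\ldots,y_k)$, the entry
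$y_i$ increases by one at rate $py_i$, and a new entry $1$ is appended at rate
$(1-p)(y_0+\cdots+y_k)$.

To realize this chain, let $Y_0,Y_1,\ldots$ be independent Yule processes with
birth rate $p$, started from one individual and equal to $0$ at negative
times. Independently, let $0<\sigma_1<\sigma_2<\cdots$ be the points of a
Poisson process with rate $1-p$. Put $b_0=0$, and for $i\geq1$ let
$b_i>b_{i-1}$ be the unique solution of
$$
\sum_{j<i}\int_0^{b_i}Y_j(s-b_j)\dd s=\sigma_i .
$$
Subpopulation $i$ is born at time $b_i$ and has size $Y_i(t-b_i)$ at time $t$.
The population size and the total time lived are
$$
Z(t)=\sum_{i\geq0}Y_i(t-b_i),\qquad L(t)=\int_{-\infty}^tZ(s)\dd s,\qquad t\in\R .
$$
The function $L$ vanishes on $(-\infty,0]$, increases strictly afterwards, and
satisfies $L(b_i)=\sigma_i$ for $i\geq1$.

Let us check the rates. Suppose that the state at time $t$ is
$(y_0,\ldots,y_k)$. By lack of memory, given the past, the remaining holding
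times of $Y_0,\ldots,Y_k$ and the distance $\sigma_{k+1}-L(t)$ are independent
exponential variables with rates $py_0,\ldots,py_k$ and $1-p$. Until the next
jump, this distance decreases at speed $y_0+\cdots+y_k$. Hence the rates are
the required ones. In particular, $Z$ is a Yule process with rate one. With
$\tau_n=\inf\{t:Z(t)=n\}$, we have
$$
N^{n,p}(x)=\#\{i\geq0:Y_i(\tau_n-b_i)>x\}.
$$

We shall use the marking theorem~\cite[Section~5.2]{Ki} in the following form.
If $X,X_1,X_2,\ldots$ are i.i.d.\ real variables independent of $(\sigma_i)$,
and $A\subset\R^2$ is a Borel set, then
\begin{equation}\label{eq:marking}
\#\{i\geq1:(\sigma_i,X_i)\in A\}\ \text{ is Poisson with mean }\
(1-p)\int_0^\infty\P\bigl((s,X)\in A\bigr)\dd s,
\end{equation}
provided this mean is finite.

\subsection{The population seen backwards from size $n$}

Fix $n\geq2$, and put $D(u)=Z(\tau_n-u)$ and $m(u)=(n-1)\e^{-u}$ for $u\geq0$.

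\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item For $u>0$, the variable $D(u)$ is binomial with parameters $n-1$ and
$\e^{-u}$.
\item There is a random variable $K\geq0$ with $\E[K]\leq12$ such that
$$
|L(\tau_n-h)-m(h)|\leq K\,m(h)^{2/3}\qquad\text{simultaneously for all }h\geq0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Z$ spends independent exponential times with rates $1,\ldots,n-1$
in the states $1,\ldots,n-1$. So $D$ visits $n-1,n-2,\ldots,0$ in turn, and
leaves state $j$ at rate $j$. This is how the number of survivors evolves
among $n-1$ particles with independent standard exponential lifetimes, which
proves~(a).

For (b), define
$$
K=\int_0^\infty\frac{|D(u)-m(u)|}{m(u)^{2/3}}\dd u .
$$
We have $L(\tau_n-h)-m(h)=\int_h^\infty(D(u)-m(u))\dd u$, and $m$ is
decreasing, so the stated inequality holds for every $h$. By~(a), $D(u)$ has
mean $m(u)$ and variance at most $m(u)$. Thus
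$\E|D(u)-m(u)|\leq\min\{2m(u),m(u)^{1/2}\}$, and the substitution $y=m(u)$
gives
$$
\E[K]\leq\int_0^12y^{1/3}\,\frac{\mathrm{d}y}{y}
+\int_1^\infty y^{-1/6}\,\frac{\mathrm{d}y}{y}=12 .
$$
\end{proof}

\section{Counting the subpopulations above a given size}\label{sec:count}

Fix also $x\in\N$, and abbreviate $N=N^{n,p}(x)$ and $\I=\I(n,p,x)$. Let
$H_i=\inf\{t:Y_i(t)>x\}$ be the age at which subpopulation $i$ outgrows $x$.
This subpopulation is counted by $N$ if and only if $b_i\leq\tau_n-H_i$.
Applying $L$ to both sides for $i\geq1$, we obtain the identity
\begin{equation}\label{eq:N}
N=\mathbf{1}_{\{H_0\leq\tau_n\}}+\#\{i\geq1:\sigma_i\leq L(\tau_n-H_i)\}.
\end{equation}
Lemma~\ref{lem:clock} invites us to replace $L(\tau_n-H_i)$ by
$$
X_i=m(H_i)=(n-1)\e^{-H_i}.
$$
The variables $X_0,X_1,\ldots$ are i.i.d.\ and independent of $(\sigma_i)$.

\subsection{A fractional moment}

The next lemma is where a small $p$ helps: the wait for the first clone alone
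makes the moment of order $2/3$ small compared with $\I^{2/3}$.

\begin{lemma}\label{lem:moment}
We have $\E[X_0]=\I$ and $\E[X_0^{2/3}]\leq\frac32\,p^{1/3}\,\I^{2/3}$.
\end{lemma}

\begin{proof}
The time $H_0$ is a sum of independent exponential variables with rates
$p,2p,\ldots,xp$. So $X_0=(n-1)\xi_1\cdots\xi_x$, where the $\xi_j$ are
independent and $\E[\xi_j^\theta]=pj/(pj+\theta)$ for $\theta>0$. Taking
$\theta=1$ gives the mean. Applying Jensen's inequality to all factors but the
first, we get
$$
\frac{\E[X_0^{2/3}]}{\I^{2/3}}
=\prod_{j=1}^x\frac{\E[\xi_j^{2/3}]}{\E[\xi_j]^{2/3}}
\leq\frac{\E[\xi_1^{2/3}]}{\E[\xi_1]^{2/3}}
=p^{1/3}\,\frac{(1+p)^{2/3}}{p+2/3}\leq\frac32\,p^{1/3}.
$$
\end{proof}

\subsection{The Poisson approximation}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $p\in(0,1)$ and $x\in\N$. The variable
$M=\#\{i\geq1:\sigma_i\leq X_i\}$ is Poisson with mean $(1-p)\I$, and for
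every $r>0$,
$$
\P\bigl(|N-M|\geq r\bigr)\leq16\,p^{1/6}\,\I^{1/3}\,r^{-1/2}.
$$
In particular, $d_{\mathrm{TV}}(N,M)\leq16\,p^{1/6}\,\I^{1/3}$.
\end{theorem}

\begin{proof}
The law of $M$ is given by~\eqref{eq:marking} and Lemma~\ref{lem:moment}. Let
$k>1$, let $h_k>0$ solve $m(h_k)=1/k$, and put
$G=\{K\leq k,\ \tau_n\leq h_k\}$. Since $\tau_n>h_k$ implies $D(h_k)\geq1$,
Markov's inequality and Lemma~\ref{lem:clock} give $\P(G^c)\leq12/k+1/k$.

We compare~\eqref{eq:N} with $M$ on $G$. If an index $i\geq1$ is counted by
just one of $N$ and $M$, then $\sigma_i$ lies between $X_i$ and
$L(\tau_n-H_i)$, and hence $|\sigma_i-X_i|\leq kX_i^{2/3}$. If the index $0$
is counted by $N$, then $H_0\leq h_k$, that is, $kX_0\geq1$. Therefore, on
$G$,
\begin{equation}\label{eq:strip}
|N-M|\leq\#\bigl\{i\geq1:|\sigma_i-X_i|\leq kX_i^{2/3}\bigr\}+(kX_0)^{2/3}.
\end{equation}
By~\eqref{eq:marking}, the right side has mean at most
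$(2k+k^{2/3})\,\E[X_0^{2/3}]\leq3k\,\E[X_0^{2/3}]$. Writing
$\varepsilon=p^{1/6}\I^{1/3}r^{-1/2}$, we conclude from Markov's inequality and
Lemma~\ref{lem:moment} that
$$
\P\bigl(|N-M|\geq r\bigr)\leq\frac{13}{k}+\frac92\,k\varepsilon^2 .
$$
If $\varepsilon<1$, take $k=2/\varepsilon$; otherwise there is nothing to
prove. The last assertion is the case $r=1$.
\end{proof}

\begin{remark}
The variables $K$ and $\tau_n$ do depend on the pairs $(\sigma_i,X_i)$. This
causes no difficulty, because Lemma~\ref{lem:clock}(b) holds for all $h$ at
once and~\eqref{eq:strip} is a pathwise bound.
\end{remark}

\begin{corollary}\label{cor:criterion}
Let $p_n\to0$, $x_n\in\N$ and $\I_n=\I(n,p_n,x_n)$. The following holds along
the full sequence or along any subsequence.
\begin{enumerate}
\item If $\I_n\to\lambda\in[0,\infty)$, then $N^{n,p_n}(x_n)\tod\poi(\lambda)$.
\item If $\I_n\to\infty$, then $N^{n,p_n}(x_n)/\I_n\topr1$.
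\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $r=1$ in Theorem~\ref{thm:main}. For (b), take $r=\delta\I_n$
with $\delta>0$ fixed, and note that $M/\I_n\topr1$ by Chebyshev's inequality.
\end{proof}

\section{Limit laws in three mutation regimes}\label{sec:limits}

From now on $p=p_n\to0$, and we write $N_n(x)=N^{n,p_n}(x)$. For fixed $x$,
formula~\eqref{eq:I} shows that
\begin{equation}\label{eq:fixed}
\I(n,p,x)\sim x!\,np^x .
\end{equation}
For $x=x_n\to\infty$, we apply Stirling's formula to the three Gamma functions
in $\I=(n-1)\Gamma(1/p+1)\Gamma(x+1)/\Gamma(1/p+x+1)$ and find
\begin{equation}\label{eq:stirling}
\ln\I(n,p,x)=\ln n-\frac{\varphi(px)}{p}+\frac12\ln\frac{2\pi x}{1+px}+o(1),
\end{equation}
where $\varphi(v)=(1+v)\ln(1+v)-v\ln v$.

\subsection{The regime $p_n\sim an^{-1/\ell}$}

Let $\Delta_n(j)=N_n(j-1)-N_n(j)$ count the subpopulations of size exactly
$j$. The next result contains Theorem~1 and Corollary~1 of~\cite{BB}.

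\begin{theorem}\label{thm:bounded}
Let $p_n\sim an^{-1/\ell}$, where $a>0$ and $\ell\in\N$. Then
$$
\Delta_n(\ell+1)\tod\poi(\ell!\,a^\ell)\qquad\text{and}\qquad N_n(\ell+1)\topr0 .
$$
For $1\leq j\leq\ell$, we have $\Delta_n(j)/(np_n^{j-1})\topr(j-1)!$, and in
particular $\Delta_n(j)\topr\infty$.
\end{theorem}

\begin{proof}
By~\eqref{eq:fixed} and Corollary~\ref{cor:criterion}, we have
$N_n(\ell+1)\topr0$, $N_n(\ell)\tod\poi(\ell!\,a^\ell)$, and
$N_n(j)/(np_n^j)\topr j!$ for $1\leq j<\ell$. The last limit also holds for
$j=0$, as $N_n(0)-1$ is binomial with parameters $n-1$ and $1-p_n$. Now take
differences.
\end{proof}

\subsection{The regime $p_n\sim a/\ln n$}

Since $\varphi'(v)=\ln(1+1/v)>0$, the function $\varphi$ is a smooth
increasing bijection of $(0,\infty)$ with a smooth inverse. For $a>0$, the
function $f_a(t)=1-\varphi(at)/a$ therefore has a unique zero
$t^*=t^*(a)=\varphi^{-1}(a)/a$. Set
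$$
\kappa(a)=-f_a'(t^*)=\ln\Bigl(1+\frac1{at^*}\Bigr),\qquad
\gamma(a)=\Bigl(\frac{2\pi t^*}{1+at^*}\Bigr)^{1/2},
$$
and
$$
\beta_n(a)=t^*(a)\ln n+\frac{\ln\ln n}{2\kappa(a)} .
$$
When no argument is shown, $t^*$, $\kappa$ and $\gamma$ are evaluated at $a$.

\begin{theorem}\label{thm:log}
Let $p_n=a_n/\ln n$ with $a_n\to a>0$.
\begin{enumerate}
\item Let $\lambda>0$ and $y_n=\beta_n(a_n)+\kappa^{-1}\ln(\gamma/\lambda)$.
Along any subsequence on which $\{y_n\}$ has a limit $b$,
$$
N_n(\lfloor y_n\rfloor)\tod\poi\Bigl(\lambda\Bigl(1+\frac1{at^*}\Bigr)^{b}\Bigr).
$$
\item Let $x_n\in\N$. If $x_n-\beta_n(a_n)\to+\infty$, then $N_n(x_n)\topr0$.
If $x_n-\beta_n(a_n)\to-\infty$, then $N_n(x_n)\topr\infty$.
\end{enumerate}
\end{theorem}

For $a_n=a$, part (a) is Theorem~2 of~\cite{BB}, with the same $y_n$.

\begin{proof}
Consider integers $x_n=\beta_n(a_n)+r_n$ with $(r_n)$ bounded, and put
$t_n=x_n/\ln n$. Then~\eqref{eq:stirling} reads
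$$
\ln\I(n,p_n,x_n)=f_{a_n}(t_n)\ln n+\tfrac12\ln\ln n+\ln\gamma+o(1).
$$
We have $t_n-t^*(a_n)=O(\ln\ln n/\ln n)$, and the second derivative of
$f_{a'}$ at $t$ is bounded for $(a',t)$ near $(a,t^*)$. Taylor's formula at
$t^*(a_n)$ thus gives
$f_{a_n}(t_n)\ln n=-\frac12\ln\ln n-\kappa r_n+o(1)$, so that
\begin{equation}\label{eq:window}
\I(n,p_n,x_n)\sim\gamma\,\e^{-\kappa r_n}.
\end{equation}
For $x_n=\lfloor y_n\rfloor$, the right side equals
$\lambda\e^{\kappa\{y_n\}}$, and Corollary~\ref{cor:criterion} yields~(a).

For (b), observe that $\I$ decreases in $x$. If $x_n-\beta_n(a_n)\to+\infty$,
then~\eqref{eq:window} at $\lceil\beta_n(a_n)+r\rceil$ shows that
$\limsup\I(n,p_n,x_n)\leq\gamma\e^{-\kappa r}$ for every $r\in\R$, so
$\I(n,p_n,x_n)\to0$. In the other case, comparison with
$\lfloor\beta_n(a_n)+r\rfloor$ shows in the same way that
$\I(n,p_n,x_n)\to\infty$. Corollary~\ref{cor:criterion} applies again.
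\end{proof}

\begin{remark}\label{rem:centering}
Theorem~3 of~\cite{BB} states (b) with $\beta_n(a)$ in place of
$\beta_n(a_n)$. With $v=\varphi^{-1}(a)$ we have $t^*=v/\varphi(v)$, whose
derivative in $v$ is $\ln(1+v)/\varphi(v)^2>0$. Consequently
$$
\beta_n(a_n)-\beta_n(a)=(c+o(1))(a_n-a)\ln n\qquad\text{for some }c=c(a)>0 .
$$
The two statements therefore agree when $a_n-a=O(1/\ln n)$, and in particular
when $p_n=a/\ln n$. Under the sole assumption $p_n\sim a/\ln n$, the statement
with $\beta_n(a)$ is false. Indeed, take $a_n=a+(\ln n)^{-1/2}$ and
$x_n=\lfloor\beta_n(a)+(\ln n)^{1/4}\rfloor$. Then
$x_n-\beta_n(a)\to+\infty$, but $x_n-\beta_n(a_n)\to-\infty$, so that
$N_n(x_n)$ tends to infinity and not to zero.
\end{remark}

\subsection{The regime $1/\ln n\ll p_n\ll1$}

The following result contains Theorem~4 of~\cite{BB}.

\begin{theorem}\label{thm:large}
Let $1/\ln n\ll p_n\ll1$.
\begin{enumerate}
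\item For fixed $u>0$, the variable $N_n(\lfloor up_n^{-1}n^{p_n}\rfloor)$
tends in probability to $0$ if $u>\e^{-1}$, and to $\infty$ if $u<\e^{-1}$.
\item Suppose also that $p_nn^{p_n}\to\infty$, which is the case if
$p_n\geq\ln\ln n/\ln n$ for large $n$. For $\lambda>0$, put
$u_n=\e^{-1}\bigl(\lambda^{-1}\sqrt{2\pi/p_n}\,\bigr)^{p_n}$. Then
$$
N_n\bigl(\lfloor u_np_n^{-1}n^{p_n}\rfloor\bigr)\tod\poi(\lambda).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(u_n)$ be any sequence with a limit in $(0,\infty)$. Write $p=p_n$ and
$x=\lfloor u_np^{-1}n^p\rfloor$, so that $px=u_nn^p+O(p)\to\infty$. Since
$\varphi(v)=1+\ln v+O(1/v)$ as $v\to\infty$, formula~\eqref{eq:stirling}
becomes
$$
\ln\I(n,p,x)=-\frac{1+\ln u_n+O(n^{-p})}{p}+\frac12\ln\frac{2\pi}{p}+o(1).
$$
For $u_n=u$, this tends to $-\infty$ if $u>\e^{-1}$ and to $+\infty$ if
$u<\e^{-1}$. The sequence in~(b) tends to $\e^{-1}$, and for it the right side
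is $\ln\lambda+O(p^{-1}n^{-p})+o(1)$, which tends to $\ln\lambda$. Both parts
now follow from Corollary~\ref{cor:criterion}.
\end{proof}

\section{Percolation on random recursive trees}\label{sec:perc}

Build a tree on $\{1,\ldots,n\}$ by joining each vertex $k+1$ to a uniform
vertex of $\{1,\ldots,k\}$, and keep each edge independently with probability
$p$. Vertex $k+1$ then enters a given cluster of current size $y$ with
probability $py/k$, and starts a new cluster with probability $1-p$. This is
the jump chain of the process of Section~\ref{sec:construction}. As observed
in~\cite{BB}, the cluster sizes are thus distributed as the subpopulation
sizes at time $\tau_n$, and all the results above hold for clusters.

For instance, let $C_n$ be the size of the largest cluster for the parameter
$p_n$. The event $\{C_n\leq x\}$ is the event $\{N_n(x)=0\}$, so that
Corollary~\ref{cor:criterion} gives $\P(C_n\leq x_n)\to\e^{-\lambda}$ whenever
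$p_n\to0$ and $\I(n,p_n,x_n)\to\lambda\in[0,\infty]$. We also recover the
criterion of~\cite[Corollary~2]{BB} for unbounded clusters.

\begin{corollary}
Let $p_n\in(0,1)$. If $p_nn^{1/\ell}\to\infty$ for every $\ell\in\N$, then
$C_n\topr\infty$. Otherwise, $\P(C_n\leq\ell+1)\to1$ along a subsequence, for
some $\ell\in\N$.
\end{corollary}

\begin{proof}
In the first case, since clusters grow with the percolation parameter, we may
replace $p_n$ by $\min\{p_n,1/\ln n\}$. Then $\I(n,p_n,x)\to\infty$ for each
fixed $x$, by~\eqref{eq:fixed}. In the second case, $p_n=O(n^{-1/\ell})$ along
a subsequence for some $\ell$, and there $\I(n,p_n,\ell+1)\to0$.
\end{proof}

Theorem~\ref{thm:main} is valid for every $p$, but it identifies the law of
the largest cluster only when $p$ is small. For fixed $p$, the largest
clusters have size of order $n^p$; see~\cite{DS}, and~\cite{Zh} for recent
work on the rank of the root cluster. The case $p_n\to1$ is treated
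in~\cite{Be,Ba}.

\end{document}
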